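\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The Entropy Power Inequality for Compact Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the entropy of a product of two independent random elements of a group be, given the entropies of the factors? Jog and Anantharam answered this for groups of order $2^n$. We prove an entropy power inequality for every compact connected group, abelian or not. For a Lie group, let $k$ be the least codimension of a proper closed subgroup, and put $N(X)=e^{2h(X)/k}$, with entropy taken relative to Haar probability measure. Then
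\[
N(XY)\ge N(X)+N(Y)-N(X)N(Y).
\]
The dimension $k$ is optimal for every such group. For $SO(n)$, $SU(n)$ and $Sp(n)$ the whole formula is asymptotically exact as $n\to\infty$. The inequality follows from a concavity theorem: for arbitrary noise, the least output entropy power is a concave function of the input entropy power. The same method gives an inequality for cyclic groups of prime order, valid all the way up to the uniform distribution, with an error that vanishes as the entropy grows. Scalar and vector forms of Mrs.\ Gerber's Lemma follow.
\end{abstract}

\section{Introduction}

Shannon's entropy power inequality (EPI) \cite{shannon} bounds the differential entropy of a sum from below in terms of the entropies of the summands.

\begin{theorem}[Entropy Power Inequality]\label{shannonepi}
If $X$ and $Y$ are independent $\R^d$-valued random variables, and the entropies below exist, then
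\[
e^{2h(X+Y)/d}\ge e^{2h(X)/d}+e^{2h(Y)/d}.
\]
Equality holds for Gaussians with proportional covariance matrices.
\end{theorem}

Shannon checked a first-order variational condition. Complete proofs came from Stam \cite{stam} and Blachman \cite{blachman}, through Fisher information, and from Lieb \cite{lieb}, through the sharp Young inequality. Costa \cite{costa} showed that entropy power is concave in the variance of added Gaussian noise; see also \cite{villani}.

The corresponding result on $\Z_2$ is Mrs.\ Gerber's Lemma (MGL) of Wyner and Ziv \cite{wz}. It states that the least output entropy of a binary symmetric channel is a convex function of the input entropy. Witsenhausen \cite{wit} and Ahlswede and K\"orner \cite{ak} studied this function for other channels. Jog and Anantharam \cite{ja} proposed that an EPI on a group should be a formula for the least entropy of a sum, given the entropies of the summands. They found the formula for groups of order $2^n$ by descending a chain of subgroups of index two. No such chain exists in a cyclic group of odd prime order, in the circle, or in a rotation group.

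For torsion-free abelian groups, Tao \cite{tao} proved that $H(X+X')\ge H(X)+\frac12\log2-o(1)$ for i.i.d.\ summands of large entropy. Gavalakis, Goh and Kontoyiannis \cite{ggk} proved this in $\Z_n$, $n$ prime, when $H(X)$ is far from both $0$ and $\log n$. Wang \cite{wang} extended the gain of $\frac12\log 2$ over the average entropy to summands with different laws. On compact connected abelian groups, Gavalakis, Kontoyiannis, Sriramu and Wagner \cite{gksw} recently obtained quantitative improvements of the trivial bound $h(X+Y)\ge\max\{h(X),h(Y)\}$.

More is known about sets. Kemperman \cite{kemp} proved that $\mu(AB)\ge\min\{1,\mu(A)+\mu(B)\}$ for nonempty compact subsets of a compact connected group. For sufficiently small sets in a compact connected Lie group, Machado \cite{machado} proved an asymptotically sharp Brunn--Minkowski inequality, extending work of Jing, Tran and Zhang \cite{jtz} on $SO(3)$. The dimension in that inequality is
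\[
k(G)=\min\{\dim G-\dim H:\ H\text{ a proper closed subgroup of }G\}.
\]
Ellis, Kindler, Lifshitz and Minzer \cite{eklm} treated large sets in groups of large rank. Since $\mu(AB)$ only bounds the entropy of a product from above, lower bounds on $\mu(AB)$ do not directly give an EPI.

Let $G$ be a nontrivial compact group. All densities and integrals on $G$ refer to Haar probability measure, and logarithms are natural. If $X$ has density $p$ we put $h(X)=-\int p\log p\le0$, and if it has no density we put $h(X)=-\infty$. On a finite group, $h(X)=H(X)-\log|G|$. In this normalization the function of Jog and Anantharam, written with inequality constraints, is
\[
f_G(x,y)=\inf\{h(XY):\ X,Y\text{ independent},\ h(X)\ge x,\ h(Y)\ge y\}.
\]
For $\kappa>0$ and $x,y\in[-\infty,0]$ define
\begin{equation}\label{phi}
\varphi_\kappa(x,y)=\frac\kappa2\log\left(e^{2x/\kappa}+e^{2y/\kappa}-e^{2(x+y)/\kappa}\right).
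\end{equation}
This function is nondecreasing in each variable. Our main result is that every compact connected Lie group, with $k=k(G)$, satisfies
\begin{equation}\label{main}
\varphi_k(x,y)\ \le\ f_G(x,y)\ \le\ \frac k2\log\left(e^{2x/k}+e^{2y/k}\right)\qquad\text{for all }x,y\le0 .
\end{equation}
The left side is the EPI. The right side shows that its dimension cannot be increased.

Two examples illustrate (\ref{main}). On a circle of length $L$ we have $k=1$. With entropies taken relative to arc length, the EPI reads
\[
e^{2h(X+Y)}\ge e^{2h(X)}+e^{2h(Y)}-L^{-2}e^{2h(X)+2h(Y)}.
\]
Letting $L\to\infty$ recovers the scalar case of Theorem \ref{shannonepi} for bounded variables; our proof does not use that theorem. On $SO(n)$ with $n\ge5$ we have $k=n-1$, and we show that
\[
\varphi_k\le f_G\le\left(1-\tfrac1k\right)\varphi_k+\tfrac12 .
\]
Heat kernels on the sphere play the part of Gaussians here. We do not determine $f_G$ exactly for a fixed group, nor decide whether $f_G$ itself is convex in each variable. The lower bound $\varphi_k$ does have this convexity, which is what applications of MGL require.

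The proof takes an input that is extremal for a fixed noise and compares it with mixtures and products of its own translates. The translates span at least $k(G)$ infinitesimal directions, because the stabilizer of a nonconstant density is a proper closed subgroup. This is the only property of $k(G)$ that the lower bound uses. Lemmas \ref{first} and \ref{kernel} adapt the known links between extremal inputs, strong data processing and hypercontractivity \cite{ag,agkn}. Deriving a differential inequality for an extremal profile from a second variation goes back to Bavard and Pansu \cite{bp} in the isoperimetric problem.

Section 2 proves three inequalities for extremal inputs. Section 3 deduces the concavity theorem, the EPI and MGL. Section 4 proves the upper bounds on $f_G$. Section 5 treats cyclic groups of prime order. Section 6 covers random vectors, longer products, and groups that are not Lie groups.

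\section{Preliminary Inequalities}

Write $D(X)=-h(X)$, or $D(p)$ if $X$ has density $p$, and let $D(\cdot\|\cdot)$ denote relative entropy. Recall that $D$ is convex and weakly lower semicontinuous, and that $D(XY)\le\min\{D(X),D(Y)\}$ for independent $X,Y$. We also use the variational inequality
\begin{equation}\label{dv}
D(p'\|p)\ge\int p'\chi-\log\int pe^{\chi}\qquad(\chi\text{ bounded}).
\end{equation}

In this section $G$ is a compact Lie group, possibly finite, and $Y$ has a smooth, strictly positive density $g$. Put
\[
Tp(z)=\int p(x)g(x^{-1}z)\,dx,\qquad T^*\chi(x)=\int\chi(xy)g(y)\,dy,\qquad \chi_s(x)=\chi(s^{-1}x).
\]
If $X$ has density $p$, then $XY$ has density $Tp$ and $sX$ has density $p_s$. The operators $T$ and $T^*$ are adjoint, and both commute with every translation $\chi\mapsto\chi_s$.

Fix $A,B,\kappa>0$ and let
\begin{equation}\label{psi}
\psi(a)=-\frac\kappa2\log\left(A+Be^{-2a/\kappa}\right),\qquad \Phi(p)=D(Tp)-\psi(D(p)).
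\end{equation}
Differentiation gives
\begin{equation}\label{ode}
\psi'(a)=\frac{Be^{-2a/\kappa}}{A+Be^{-2a/\kappa}}\in(0,1),\qquad \psi''=-\frac2\kappa\,\psi'(1-\psi').
\end{equation}
We call a density $p$ \emph{extremal} if $D(p)$ lies in an open interval $I\subset\R$ such that $\Phi(p')\le\Phi(p)$ whenever $D(p')\in I$. The densities $p'$ with $D(p')\in I$ are called \emph{admissible}. For an extremal $p$ we write
\[
a=D(p),\qquad \alpha=\psi'(a),\qquad q=Tp,\qquad u=\log p,\qquad v=\log q .
\]

\begin{lemma}\label{first}
An extremal density $p$ is smooth and strictly positive, and $T^*v-\alpha u$ is constant. Every admissible $p'$, with $a'=D(p')$, satisfies
\begin{equation}\label{sdpi}
D(Tp'\|q)-\alpha D(p'\|p)\le\psi(a')-\psi(a)-\alpha(a'-a)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $q$ is smooth and positive. Hence so is the density $p^*$ defined by $T^*v=\alpha\log p^*+c$, where $c$ is a normalizing constant. For any $p'$ with $D(p')<\infty$,
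\[
D(Tp')=D(Tp'\|q)+\int p'\,T^*v=D(Tp'\|q)+\alpha D(p')-\alpha D(p'\|p^*)+c .
\]
Subtract the same identity for $p'=p$. By extremality and the concavity of $\psi$, every admissible $p'$ satisfies
\begin{equation}\label{pre}
D(Tp'\|q)-\alpha D(p'\|p^*)+\alpha D(p\|p^*)\le\psi(a')-\psi(a)-\alpha(a'-a)\le0 .
\end{equation}
Take $p'=(1-t)p+tp^*$. By convexity and lower semicontinuity, $D(p')\to a$ as $t\downarrow0$, so $p'$ is admissible for small $t$. Also $D(p'\|p^*)\le(1-t)D(p\|p^*)$. Thus (\ref{pre}) gives $\alpha tD(p\|p^*)\le0$. So $p=p^*$, and (\ref{pre}) becomes (\ref{sdpi}).
\end{proof}

For $s,t\in G$ define
\[
K_p(s,t)=\int\frac{p_sp_t}{p}=1+\int\frac{(p_s-p)(p_t-p)}{p},
\]
and define $K_q$ in the same way. Call the pair $(s,t)$ \emph{admissible} if the density $p_sp_t/(pK_p(s,t))$ is admissible. This density tends uniformly to $p$ as $s$ and $t$ tend to the identity, so all pairs near the identity are admissible. If $I=\R$, every pair is admissible.

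\begin{lemma}\label{kernel}
If $p$ is extremal and $(s,t)$ is admissible, then $K_q(s,t)\ge K_p(s,t)^\alpha$.
\end{lemma}

\begin{proof}
Let $p'=p_sp_t/(pK_p(s,t))$ and $\chi=v_s+v_t-2v$. By Lemma \ref{first} and the commutation of $T^*$ with translations,
\[
T^*\chi=\alpha(u_s+u_t-2u)=\alpha\log\frac{p'}p+\alpha\log K_p(s,t).
\]
Moreover $\int qe^\chi=K_q(s,t)$. Hence (\ref{sdpi}) and (\ref{dv}) give
\[
\alpha D(p'\|p)\ge D(Tp'\|q)\ge\alpha D(p'\|p)+\alpha\log K_p(s,t)-\log K_q(s,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $p$ be extremal. Let $W,W'$ be i.i.d.\ random elements of $G$ with finite support, such that every possible pair $(W,W')$ is admissible. Put $\omega(r)=\alpha r+1-\alpha-r^\alpha$. Then
\begin{equation}\label{keyineq}
\frac2\kappa\,\alpha(1-\alpha)\bigl(\E\,D(p_W\|p)\bigr)^2\le\E\,\omega\bigl(K_p(W,W')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar p=\E p_W$, so that $T\bar p=\E q_W$. Let $p'=p+t(\bar p-p)$ with $t\downarrow0$. Since $p$ and $q$ are bounded above and away from zero, Taylor expansion gives
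\begin{align*}
D(p'\|p)&=\tfrac{t^2}2\bigl(\E K_p(W,W')-1\bigr)+O(t^3),\\
D(Tp'\|q)&=\tfrac{t^2}2\bigl(\E K_q(W,W')-1\bigr)+O(t^3),\\
a'-a&=t\int(\bar p-p)u+O(t^2)=-t\,\E D(p_W\|p)+O(t^2).
\end{align*}
The last equality uses $\int pu=\int p_su_s$ for every $s$. Comparing the coefficients of $t^2$ in (\ref{sdpi}), we obtain
\[
-\psi''(a)\bigl(\E D(p_W\|p)\bigr)^2\le\E\bigl[\alpha K_p(W,W')+1-\alpha-K_q(W,W')\bigr].
\]
Now apply (\ref{ode}) on the left and Lemma \ref{kernel} on the right.
\end{proof}

\begin{remark}
Apart from the number $\alpha$, the noise has disappeared from (\ref{keyineq}). What remains is a condition on the translates of the single density $p$.
\end{remark}

\section{An EPI and MGL for compact connected Lie groups}

Throughout this section $G$ is a compact connected Lie group, $0<\kappa\le k(G)$, and $N(X)=e^{2h(X)/\kappa}\in[0,1]$.

\begin{theorem}\label{concave}
For every $G$-valued random variable $Y$, the function
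\[
\nu_Y(\sigma)=\inf\{N(XY):\ X\text{ independent of }Y,\ N(X)\ge\sigma\}
\]
is concave on $(0,1]$.
\end{theorem}

\begin{theorem}[Entropy Power Inequality on $G$]\label{epi}
If $X$ and $Y$ are independent $G$-valued random variables, then
\[
N(XY)\ge N(X)+N(Y)-N(X)N(Y).
\]
Equivalently, $h(XY)\ge\varphi_\kappa(h(X),h(Y))$.
\end{theorem}

\begin{corollary}[Mrs.\ Gerber's Lemma on $G$]\label{mgl}
The function $\varphi_\kappa$ is convex in each variable separately. If $(X,U)$ is independent of $(Y,V)$, then
\[
h(XY|U,V)\ge\varphi_\kappa\bigl(h(X|U),h(Y|V)\bigr).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{concave}]
Put $F_Y(a)=\sup\{D(XY):D(X)\le a\}$ for $a\ge0$. Then
\begin{equation}\label{nuF}
\nu_Y\bigl(e^{-2a/\kappa}\bigr)=e^{-2F_Y(a)/\kappa}.
\end{equation}
We first assume that $Y$ has a smooth, strictly positive density and that $\kappa<k(G)$.

\begin{claim}\label{noext}
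For any $A,B>0$ in (\ref{psi}), every extremal density is constant.
\end{claim}

\begin{proof}[Proof of Claim \ref{noext}]
Suppose that $p$ is extremal and not constant. It is smooth and positive by Lemma \ref{first}. For $\xi,\eta$ in the Lie algebra of $G$, put
\[
\partial_\xi p=\frac d{d\varepsilon}\,p_{\exp(\varepsilon\xi)}\Big|_{\varepsilon=0},\qquad
\mathcal J(\xi,\eta)=\int\frac{\partial_\xi p\,\partial_\eta p}{p}.
\]
The kernel of the Fisher information form $\mathcal J$ is the Lie algebra of the closed subgroup $\{s:p_s=p\}$. This subgroup is proper, because $p$ is not constant. So the rank $d$ of $\mathcal J$ is at least $k(G)$.

Choose $\xi_1,\dots,\xi_d$ with $\mathcal J(\xi_i,\xi_j)=\delta_{ij}$, and let $s_i=\exp(\varepsilon\xi_i)$. As $\varepsilon\downarrow0$,
\[
K_p(s_i,s_j)=1+\varepsilon^2\delta_{ij}+O(\varepsilon^3),\qquad D(p_{s_i}\|p)=\tfrac12\varepsilon^2+O(\varepsilon^3).
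\]
Also $\omega(r)=\frac12\alpha(1-\alpha)(r-1)^2+O(|r-1|^3)$ near $r=1$. For small $\varepsilon$ we may apply Lemma \ref{key} with $W$ uniform on $s_1,\dots,s_d$. Since $W=W'$ with probability $1/d$, it gives
\[
\frac{\alpha(1-\alpha)}{2\kappa}\,\varepsilon^4\le\frac{\alpha(1-\alpha)}{2d}\,\varepsilon^4+O(\varepsilon^5).
\]
As $0<\alpha<1$, this forces $d\le\kappa<k(G)$, a contradiction.
\end{proof}

\begin{claim}\label{profile}
The supremum defining $F_Y(a)$ is attained. The function $F_Y(a)$ is nondecreasing and $F_Y(a)-a$ is nonincreasing. In particular $F_Y$ is continuous.
\end{claim}

\begin{proof}[Proof of Claim \ref{profile}]
The laws with $D\le a$ form a weakly compact set. On this set $D(Tp)$ is weakly continuous, since $g$ is continuous. So the supremum is attained. Clearly $F_Y$ is nondecreasing.

Now let $a<D(X)<\infty$. Let $S$ be independent of $(X,Y)$, equal to the identity with probability $1-t$ and Haar distributed otherwise. As $t$ goes from $0$ to $1$, $D(SX)$ moves continuously from $D(X)$ to $0$. Choose $t$ so that $D(SX)=a$. By data processing,
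\[
D(X)-D(XY)=I(Y;XY)\ge I(Y;SXY)=a-D(SXY)\ge a-F_Y(a).
\]
Hence $F_Y(a_1)\le F_Y(a)+a_1-a$ whenever $a_1>a$.
\end{proof}

By Claim \ref{profile} and (\ref{nuF}), $\nu_Y(\sigma)$ is nondecreasing and $\nu_Y(\sigma)/\sigma$ is nonincreasing. Fix $0<\sigma_0<\sigma_1\le1$, and let $A+B\sigma$ be the affine function that agrees with $\nu_Y$ at these two points. The two monotonicity properties give $A,B\ge0$. They also show that $\nu_Y(\sigma)=A+B\sigma$ on $[\sigma_0,\sigma_1]$ if $A=0$ or $B=0$. So assume $A,B>0$, and define $\psi$ by (\ref{psi}).

Suppose that $\nu_Y(\sigma)<A+B\sigma$ for some $\sigma$ between $\sigma_0$ and $\sigma_1$. Put $a_i=-\frac\kappa2\log\sigma_i$. Then $F_Y-\psi$ vanishes at $a_1$ and $a_0$ and is positive somewhere between them. It therefore attains its maximum over $[a_1,a_0]$ at an interior point $a>0$.

Let $p$ attain $F_Y(a)$. If $D(p)<a$, then $F_Y$ is constant on $[D(p),a]$. Since $\psi$ is strictly increasing, $F_Y-\psi$ would then be larger just to the left of $a$. So $D(p)=a$. For any $p'$ with $D(p')\in(a_1,a_0)$ we have
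\[
\Phi(p')\le(F_Y-\psi)(D(p'))\le(F_Y-\psi)(a)=\Phi(p).
\]
Thus $p$ is extremal. It is not constant, since $a>0$. This contradicts Claim \ref{noext}, so $\nu_Y$ is concave.

It remains to remove the two assumptions. Letting $\kappa\uparrow k(G)$ in (\ref{nuF}) and using the continuity of $F_Y$ gives the case $\kappa=k(G)$. For arbitrary $Y$, let $Y_j=YS_j$, where the $S_j$ are independent of $(X,Y)$, have smooth positive densities, and converge weakly to the identity. Each $Y_j$ has a smooth positive density. We have $D(XY_j)\le D(XY)$, and so $D(XY_j)\to D(XY)$ by lower semicontinuity. Hence $\nu_Y=\inf_j\nu_{Y_j}$, and an infimum of concave functions is concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epi}]
We always have $N(XY)\ge N(Y)$, which settles the case $N(X)=0$. It also gives $\nu_Y\ge N(Y)$ on $(0,1]$. Further, $\nu_Y(1)=1$, because $N(X)=1$ forces $X$, and hence $XY$, to be Haar distributed. Applying concavity on $[\sigma_0,1]$ and letting $\sigma_0\downarrow0$, we get
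\[
\nu_Y(\sigma)\ge(1-\sigma)N(Y)+\sigma .
\]
Take $\sigma=N(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mgl}]
With $c=e^{2y/\kappa}\in[0,1]$ we have $\varphi_\kappa(x,y)=\frac\kappa2\log(c+(1-c)e^{2x/\kappa})$, which is convex in $x$. Convexity in $y$ follows by symmetry. Apply Theorem \ref{epi} conditionally on $(U,V)$. Since $U$ and $V$ are independent, we may use Jensen's inequality first in $U$ and then in $V$.
\end{proof}

\section{Upper bounds on $f_G$ and the analogs of Gaussians}

\begin{theorem}\label{upper}
Let $G$ be a compact connected Lie group, let $k=k(G)$, and let $x,y\le0$.
\begin{itemize}
\item[(a)] $\varphi_k(x,y)\le f_G(x,y)\le\frac k2\log(e^{2x/k}+e^{2y/k})$.
\item[(b)] If $G$ acts transitively by isometries on the round sphere $S^m$, $m\ge2$, then
\[
f_G(x,y)\le\left(1-\tfrac1m\right)\varphi_m(x,y)+\tfrac12 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{sharp}
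For every compact connected Lie group, Theorem \ref{epi} fails for every $\kappa>k(G)$. For $G=SO(n)$, $SU(n)$ or $Sp(n)$, with $k=k(G)$ and $x,y\le 0$ fixed,
\[
\lim_{n\to\infty}\frac1kf_G(kx,ky)=\frac12\log\left(e^{2x}+e^{2y}-e^{2x+2y}\right).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{upper}]
The lower bound is Theorem \ref{epi}. For the upper bounds we may assume $x,y<0$.

Let $G$ act transitively by isometries on a compact Riemannian manifold $M$ of dimension $m\ge1$, with Ricci curvature at least $r\ge0$. Fix $o\in M$. Let $\rho_t$ be the kernel of $e^{t\Delta}$ relative to normalized volume, and let $X_t$ have density $z\mapsto\rho_t(o,zo)$ on $G$. The product of independent copies of $X_s$ and $X_t$ has density
\[
\int_G\rho_s(o,wo)\,\rho_t(wo,zo)\,dw=\rho_{s+t}(o,zo).
\]
Write $E(t)=h(X_t)$. This is the entropy of the heat kernel on $M$, and it increases continuously from $-\infty$ to $0$. We have shown that
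\begin{equation}\label{semigroup}
f_G(x,y)\le E(s+t)\qquad\text{whenever }E(s)\ge x\text{ and }E(t)\ge y .
\end{equation}

We use the standard computation behind Costa's inequality \cite{villani,bgl}. Put $\ell=\log\rho_t(o,\cdot)$. Then $J=E'=\int\rho_t|\nabla\ell|^2=-\int\rho_t\Delta\ell$. Bochner's formula and the Cauchy--Schwarz inequality give
\[
J'=-2\int\rho_t\left(\|\nabla^2\ell\|^2+\mathrm{Ric}(\nabla\ell,\nabla\ell)\right)\le-\frac2mJ^2-2rJ .
\]
So the increasing function $P(t)=e^{2E(t)/m}$ satisfies
\begin{equation}\label{bochner}
P''\le-2rP'.
\end{equation}

For (a), take $M=G/H$, where $H$ is a closed subgroup of codimension $k$. Give $M$ the metric induced by a bi-invariant metric on $G$. It has nonnegative curvature, so we may take $r=0$. Then $P$ is concave and positive, and hence $P(s+t)\le P(s)+P(t)$. Choose $s,t$ with $E(s)=x$ and $E(t)=y$, and apply (\ref{semigroup}).

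For (b), take $M=S^m\subset\R^{m+1}$ and $r=m-1$. By (\ref{bochner}), $P$ is a concave function of $\tau=1-e^{-2rt}\in(0,1)$. It is positive and tends to $1$ as $\tau\to1$, so $P(t)\ge1-e^{-2rt}$. Choose $s,t$ with $1-e^{-2rs}=e^{2x/m}$ and $1-e^{-2rt}=e^{2y/m}$. Then $E(s)\ge x$ and $E(t)\ge y$, and $w=e^{-2r(s+t)}$ satisfies
\[
1-w=e^{2\varphi_m(x,y)/m}.
\]

Let $\Theta=X_{s+t}o$. Linear functions on $S^m$ have eigenvalue $m$, so $\E\langle\Theta,o\rangle=\lambda$, where $\lambda=e^{-m(s+t)}$. The function $\theta\mapsto|\lambda\theta-o|^{1-m}$ is harmonic on the closed unit ball, so its mean over $S^m$ is $1$. By (\ref{dv}) and Jensen's inequality,
\[
E(s+t)\le\frac{m-1}2\,\E\log|\lambda\Theta-o|^2\le\frac{m-1}2\log(1-\lambda^2).
\]
Finally, $1-\lambda^2=1-w^{m/(m-1)}\le\frac m{m-1}(1-w)$ and $(m-1)\log\frac m{m-1}\le1$. Together with (\ref{semigroup}), this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
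Part (a) gives $f_G(x,x)\le x+\frac k2\log2$, whereas $\varphi_\kappa(x,x)-x\to\frac\kappa2\log2$ as $x\to-\infty$. This proves the first assertion.

For $n\ge5$, the groups $SO(n)$, $SU(n)$ and $Sp(n)$ have $k=n-1$, $2n-2$ and $4n-4$ respectively; these classical values are tabulated in \cite{machado}. The groups act transitively on spheres of dimensions $m=n-1$, $2n-1$ and $4n-1$. So $m/k\to1$. Now use the lower bound in (a), the upper bound in (b), and the identity $\varphi_\kappa(x,y)=\kappa\varphi_1(x/\kappa,y/\kappa)$.
\end{proof}

\section{An EPI for cyclic groups of prime order}

Section 2 used finite translations only, so it applies to finite groups. In $\Z_n$ an approximate period replaces the infinitesimal translations of Claim \ref{noext}.

\begin{theorem}\label{prime}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $n$ is prime, and $X,Y$ are independent $\Z_n$-valued random variables with $\max\{H(X),H(Y)\}\ge C$, then
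\[
H(X+Y)\ge\frac12\log\left(e^{2H(X)}+e^{2H(Y)}-n^{-2}e^{2H(X)+2H(Y)}\right)-\varepsilon .
\]
\end{theorem}

\begin{remark}
Neither entropy has to stay away from $\log n$. The theorem implies the prime-field inequality of \cite{ggk}. Letting $n\to\infty$ gives Tao's inequality for finitely supported integer-valued random variables.
\end{remark}

\begin{proof}[Proof of Theorem \ref{prime}]
The assertion is that $h(X+Y)\ge\varphi_1(h(X),h(Y))-\varepsilon$. We first treat noise that varies slowly in one direction.

\begin{claim}\label{slow}
Given $\kappa\in(0,1)$ and $\tau>0$, there is $\delta>0$ with the following property. If $Y$ has a positive density $g$ on $\Z_n$ with $|\log g_s-\log g|\le\delta$ for some $s\ne0$, then every independent $X$ satisfies
\[
h(X+Y)\ge\varphi_\kappa(h(X),h(Y))-\tau .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{slow}]
Put $\alpha_0=1-e^{-2\tau}$, and choose $\delta$ so that $\kappa e^{2\delta/\alpha_0}<1$. Let $b=D(Y)$; we may assume $b>0$. In (\ref{psi}) take $A=e^{-2b/\kappa}$ and $B=1-A$, so that $\psi(a)=-\varphi_\kappa(-a,-b)$.

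Let $p$ maximize $\Phi$ over all densities, so that $p$ is extremal with $I=\R$. Suppose that $\Phi(p)>\tau$. Then $p$ is not constant, and so $p_s\ne p$, because $n$ is prime. Since $D(Tp)\le b$, we have $b-\psi(a)>\tau$. By (\ref{ode}),
\[
\alpha=1-e^{-2(b-\psi(a))/\kappa}\ge\alpha_0 .
\]
The group is abelian, so $q_s=p*g_s$, and therefore $|v_s-v|\le\delta$. Lemma \ref{first} then gives $|u_s-u|\le\delta/\alpha_0$.

Put $K=K_p(s,s)\ge1$. For $r\ge1$ we have $\omega''(r)\le\alpha(1-\alpha)$, and so $\omega(K)\le\frac12\alpha(1-\alpha)(K-1)^2$. Lemma \ref{key}, with $W=s$, yields
\[
2D(p_s\|p)\le\sqrt\kappa\,(K-1).
\]
On the other hand, $r\log r-r+1\ge\frac12e^{-\delta/\alpha_0}(r-1)^2$ for $0<r\le e^{\delta/\alpha_0}$. Taking $r=p_s/p$ and integrating against $p$ gives $K-1\le2e^{\delta/\alpha_0}D(p_s\|p)$. Since $D(p_s\|p)>0$, these two bounds contradict the choice of $\delta$.
\end{proof}

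The next claim is an entropy version of the sampling argument of Croot and Sisask \cite{cs}.

\begin{claim}\label{period}
Given $R,\gamma>0$, there is $C_0$ with the following property. If $H(X)\ge C_0$ and $H(X+Y)\le\min\{H(X),H(Y)\}+R$, then the density $q$ of $X+Y$ satisfies $\|q_s-q\|_1\le\gamma$ for some $s\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{period}]
Let $g$ be the density of $Y$. Let $X_1,\dots,X_m$ be copies of $X$, independent of each other and of $Y$. For $q(z)>0$, the variables $r_i(z)=g(z-X_i)/q(z)$ are i.i.d.\ with mean $1$, and
\[
\int q\,\E[r_1\log r_1]=H(X+Y)-H(Y)\le R .
\]
Split each $r_i$ according to whether it exceeds a level $M>1$. The lower part has variance at most $M$. The upper part has mean at most $(R+1)/\log M$ after integration against $q$. Hence
\[
\E\Bigl\|\frac1m\sum_ig_{X_i}-q\Bigr\|_1\le\sqrt{M/m}+\frac{2(R+1)}{\log M}\le\frac\gamma4
\]
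for suitable $M$ and $m$ depending only on $R$ and $\gamma$.

Put $Z_i=X_i+Y$ and $\mathbf Z=(Z_1,\dots,Z_m)$. Translating by $Y$ gives $\E\|\frac1m\sum_ig_{Z_i}-q_Y\|_1\le\gamma/4$. Let $Y'$ be a conditionally independent copy of $Y$ given $\mathbf Z$. The same bound holds with $Y'$ in place of $Y$, so
\[
\E\|q_Y-q_{Y'}\|_1\le\gamma/2 .
\]
It is therefore enough to show that $\Pr(Y=Y')\le\frac12$.

Let $\beta$ be the largest atom of $Y$. Conditioning on whether $Y$ equals this atom gives $H(X+Y)\ge\beta H(X)+H(Y)-\log2$. So $\beta\le(R+1)/C_0$. Moreover,
\[
I(Y;Y')\le I(Y;\mathbf Z)\le m\bigl(H(X+Y)-H(X)\bigr)\le mR .
\]
Under the product of the marginals, the event $\{Y=Y'\}$ has probability at most $\beta$. Data processing now gives $\Pr(Y=Y')\log(1/\beta)\le mR+\log2$. This suffices when $C_0$ is large.
\end{proof}

We can now finish the proof. For $y\le x$,
\begin{equation}\label{gain}
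\varphi_\kappa(x,y)-x=\frac\kappa2\log\left(1+e^{2(y-x)/\kappa}(1-e^{2x/\kappa})\right).
\end{equation}
The right side is a continuous function of $(\kappa,e^{y-x},e^x)\in[\frac12,1]\times[0,1]^2$. So we can fix $\kappa<1$ with $\varphi_\kappa\ge\varphi_1-\varepsilon/3$ everywhere. Let $\delta$ be given by Claim \ref{slow} with $\tau=\varepsilon/3$.

By (\ref{gain}), the theorem is immediate if $H(X+Y)\ge\max\{H(X),H(Y)\}+\frac12\log2$. It is also immediate if $|H(X)-H(Y)|$ is large in terms of $\varepsilon$. We may therefore assume that $H(X+Y)\le\min\{H(X),H(Y)\}+R$, with $R$ depending only on $\varepsilon$. For any prescribed $\gamma>0$, Claim \ref{period} then supplies $s\ne0$ with $\|q_s-q\|_1\le\gamma$, provided $C$ is large enough.

Let $V$ be an independent integer with $\Pr(V=j)=\pi_j$ proportional to $e^{-\delta|j|}$. The density of $Y+sV$ satisfies the hypothesis of Claim \ref{slow}. Since $h(Y+sV)\ge h(Y)$, we obtain
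\[
h(X+Y+sV)\ge\varphi_1(h(X),h(Y))-2\varepsilon/3 .
\]
Let $\bar q=\sum_j\pi_jq_{js}$. Then $q_{js}\le\bar q/\pi_j$ and $\|q_{js}-\bar q\|_1\le(|j|+\E|V|)\gamma$. Using $r\log r\le(1+\log M)(r-1)_+$ for $0\le r\le M$, with $M=1/\pi_j$, we find
\[
h(X+Y+sV)-h(X+Y)=\sum_j\pi_jD(q_{js}\|\bar q)\le\gamma\sum_j\pi_j\Bigl(1+\log\frac1{\pi_j}\Bigr)(|j|+\E|V|).
\]
The last sum is finite and depends only on $\delta$. Choosing $\gamma$ so that the right side is at most $\varepsilon/3$ completes the proof.
\end{proof}

\section{Extensions}

In the first two subsections $G$ is a compact connected Lie group, $k=k(G)$, and $N(X)=e^{2h(X)/k}$.

\subsection{Vector MGL}

\begin{claim}
Let $X^r$ take values in $G^r$. Let $Y_1,\dots,Y_r$ be i.i.d.\ copies of $Y$, independent of $(X^r,U)$, and put $Z_i=X_iY_i$. Then
\[
\frac1rh(Z^r|U)\ge\varphi_k\Bigl(\frac1rh(X^r|U),\,h(Y)\Bigr).
\]
\end{claim}

\begin{proof}
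We follow the argument of Wyner and Ziv \cite{wz}. By conditioning and Corollary \ref{mgl},
\[
h(Z_i|U,Z^{i-1})\ge h(Z_i|U,X^{i-1},Y^{i-1})=h(Z_i|U,X^{i-1})\ge\varphi_k\bigl(h(X_i|U,X^{i-1}),h(Y)\bigr).
\]
Average over $i$, and use the chain rule and the convexity of $\varphi_k$ in its first variable.
\end{proof}

\subsection{Longer products and strong data processing}

\begin{claim}\label{walk}
For independent $G$-valued random variables,
\[
1-N(X_1\cdots X_r)\le\prod_{i=1}^r\bigl(1-N(X_i)\bigr)
\qquad\text{and}\qquad D(XY)\le\bigl(1-N(Y)\bigr)D(X),
\]
where $D(X)<\infty$ in the second inequality.
\end{claim}

\begin{proof}
Theorem \ref{epi} says that $1-N(XY)\le(1-N(X))(1-N(Y))$, so the first inequality follows by induction. The convex function $\varphi_k(\cdot,h(Y))$ vanishes at $0$ and has slope $1-N(Y)$ there. It lies above its tangent, which gives the second inequality.
\end{proof}

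\subsection{General compact connected groups}

\begin{claim}\label{general}
Theorem \ref{epi}, Corollary \ref{mgl} and Claim \ref{walk} hold on every compact connected metrizable group, with $\kappa$ and $k$ replaced by $1$.
\end{claim}

\begin{proof}
By the Peter--Weyl theorem there are closed normal subgroups $H_1\supset H_2\supset\cdots$, with trivial intersection, such that each $G/H_j$ is a nontrivial connected Lie group. Since $k(G/H_j)\ge1$, Theorem \ref{epi} holds in every quotient with $\kappa=1$. The quotient maps generate an increasing sequence of $\sigma$-fields whose union generates the Borel sets. Hence the entropies of the images of $X$, $Y$ and $XY$ converge to $h(X)$, $h(Y)$ and $h(XY)$, and the EPI passes to the limit. The other two statements follow from it as before.
\end{proof}

\begin{remark}
In particular, $h(XY)-h(X)\ge e^{2h(Y)}D(X)$ on every such group when $D(X)<\infty$. For abelian groups, the corresponding bound in \cite{gksw} has a coefficient of order $e^{30h(Y)}$ as $h(Y)\to-\infty$.
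\end{remark}

\end{document}
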